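# Cobham's theorem for unambiguous context-free sets in coprime bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ and $q$ be two integer bases. Cobham proved in 1969 that, if they are multiplicatively independent, a set of integers accepted by finite automata in both bases is ultimately periodic. We ask what remains of this theorem when the automata are given a stack. We show that a set represented by unambiguous context-free languages in two coprime bases is ultimately periodic. Two steps of the proof hold for all multiplicatively independent bases. First, an infinite set that is context-free in both bases, ambiguously or not, has $T^{1-o(1)}$ elements below $T$. Second, a set that is unambiguous in both bases is finite if its density is $0$ and cofinite if its density is $1$.

## 1. Introduction

Once a base $b\ge2$ is chosen, a subset of $\mathbb N$ becomes a language over the digits $0,\dots,b-1$. The subset is *$b$-recognisable* if this language is regular. *Ultimately periodic* (u.p.) sets are $b$-recognisable for every $b$. Recall that $p$ and $q$ are *multiplicatively independent* if $\log p/\log q$ is irrational.

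**Theorem** (Cobham [Cob69]). *A set that is recognisable in two multiplicatively independent bases is ultimately periodic.*

Periodicity is thus the property that frees a finite automaton from the choice of the base. Honkala [Hon86] showed that it is decidable. Marsault [Mar19] described the minimal automata of u.p. sets, with the least significant digit read first, and derived a quasi-linear test.

This article takes Cobham's question one level up in the Chomsky hierarchy. We call a set *$b$-context-free* if its language is context-free, and *$b$-unambiguous* if this language has an unambiguous grammar. The palindromes in base $b$ are $b$-unambiguous, and so is every set accepted by a deterministic pushdown automaton, in either reading direction. Our main result is the following.

**Theorem 1.1.** *Let $p,q\ge 2$ be coprime. A subset of $\mathbb N$ that is both $p$-unambiguous and $q$-unambiguous is ultimately periodic.*

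**Corollary 1.2.** *The sets that are $b$-unambiguous for every $b$ are exactly the u.p. sets. A $2$-recognisable set that is not u.p. has no unambiguous grammar in any odd base.*

The proof goes through two results that do not need coprimality. The first does not need unambiguity either.

**Theorem 1.3.** *Let $X$ be an infinite set that is context-free in two multiplicatively independent bases. For all large $T$,*
$$|X\cap[0,T)|\ \ge\ T\exp\big(-(\log\log T)^{15}\big).$$
*If the bases are coprime, then $|X\cap[0,T)|\ge T/(\log T)^{22}$ for all large $T$.*

**Theorem 1.4.** *Let $X$ be unambiguous in two multiplicatively independent bases. If $X$ has density $0$, it is finite. If $X$ has density $1$, it is cofinite.*

For instance, no infinite $2$-context-free set of binary palindromes is $10$-context-free.

### On the hypotheses

Theorem 1.1 falls short of a full context-free version of Cobham's theorem in two respects. We do not know whether multiplicative independence may replace coprimality, nor whether unambiguity may be dropped. Dropping it would imply that the integers that are not powers of $2$ do not form a $3$-context-free set. Our results only show that this set is not $3$-unambiguous.

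### Related work on Cobham's theorem

The theorem has been extended to $\mathbb N^d$ [Sem77], to substitutions [Dur11], to regular sequences [Bel07], to Mahler functions [AB17] and to the Gaussian integers [BFY26]. These extensions rely on finitely many states, letters or dimensions. With a stack, the low digits of an integer may be compared with an unbounded number of its high digits, and this finiteness is lost. Krebs [Kre21] gave a short proof of the original theorem by comparing close powers of the two bases. The progressions of Section 3 are a variant of his idea.

### Related work on grammars and digits

Katsányi [Kat01] studied the effect of base conversion on the Chomsky hierarchy. Context-free sequences are considered in [Mos08], and real numbers generated by pushdown automata in [ACL20]. We know of no published analogue of Cobham's theorem for unambiguous or general context-free languages.

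Several of our tools have earlier sources. The use of transcendence against unambiguous grammars is due to Flajolet [Fla87]. The decomposition of a tree into bridges comes from parallel tree contraction [GMT88]. Proposition 5.6 is in the spirit of Kesten's pattern theorem [Kes63]. Lemma 6.5 belongs to a line of results stating that a number cannot have few nonzero digits in two bases [SS73, Ste80, Bug12].

### Outline

Section 2 contains preliminaries. Section 3 shows that the long gaps of a set that is context-free in two bases cover few integers, which gives Theorem 1.3. Section 4 proves Theorem 1.4. Section 5 describes the typical derivation trees of an unambiguous grammar. Section 6 uses this description to find an integer $H$ such that adding $H$ almost never leaves the set. Sections 3 and 4 then turn $H$ into a true period.

## 2. Preliminaries

We write $e(\alpha)=\exp(2\pi i\alpha)$, and $\|\alpha\|$ for the distance from $\alpha$ to $\mathbb Z$. The notation $f\ll g$ means $f=O(g)$. Constants may depend on the bases, on the grammars and on the parameters declared fixed. A quantity is *negligible* if it is $O(n^{-K})$ for every $K$.

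### 2.1. On numeration

Words are written with the least significant digit first, so that $a_0\cdots a_{n-1}$ has value $\sum a_ib^i$. The language of $X\subseteq\mathbb N$ consists of all nonempty words whose value is in $X$. Reversing the words or forbidding padding zeros changes neither context-freeness nor unambiguity.

**Property 2.1.** *If $X$ is $b$-unambiguous and $0\le r<H$, then $\{k: Hk+r\in X\}$ is $b$-unambiguous.*

*Proof.* While reading $k$, compute the digits of $Hk+r$ with a carry kept in the finite control. Feed them, followed by the last carry, to an unambiguous pushdown automaton for $X$. This creates no new accepting runs. ∎

### 2.2. On derivation trees

Grammars are in Chomsky normal form, without useless nonterminals, and $V$ is the set of nonterminals. A node that uses a production $A\to a$ is regarded as a leaf. Each node has a *label* in $V$, an *interval* (the positions of the leaves below it) and a *size* (their number). A *tree* is a derivation tree from the axiom.

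A *piece* is either a complete subtree, or the part of a tree between a node and a descendant whose subtree is removed. That descendant is the *hole*. The *left side* and *right side* are the words on either side of the hole. A complete subtree has a left side only. The size of a piece is its number of digits.

The *type* of a piece consists of the labels of its root and hole. Its *shape* consists of its type and the lengths of its sides. Replacing a piece by another of the same shape changes only the digits of that piece. A *loop* is a piece whose root and hole have the same label. Pieces are *disjoint* if they share no production.

### 2.3. On algebraic series and number theory

The series that count derivations by size are algebraic over $\mathbb Q(t)$ [CS63]. An algebraic function has finitely many singular points, all algebraic. At an algebraic point $\zeta\ne0$, each branch has a Puiseux expansion in $1-t/\zeta$ with coefficients in a number field. A term $c(1-t/\zeta)^{-\beta-1}$ with $-\beta-1\notin\mathbb N$ contributes $c\,\zeta^{-n}n^\beta/\Gamma(\beta+1)$ to the $n$-th coefficient. The leading such terms on the circle of convergence give the asymptotics [FS09, Theorem VII.8].

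**Theorem 2.2** (Baker, see [BW93]). *There is $C=C(p,q)$ with the following property. Let $U,B\ge2$, $1\le u,u'\le U$ and $0\le a,a'\le B$, with $u,u',a,a'$ integers. If $up^a\neq u'q^{a'}$, then $|up^a-u'q^{a'}|\ge q^{a'}U^{-C\log B}$.*

**Theorem 2.3** (Evertse [Eve84, Theorem 2]). *Fix $k$ and $\varepsilon>0$. Let $x_i=c_i\,p^{a_i}q^{a_i'}$ for $1\le i\le k$, with $c_i\in\mathbb Z$ and $a_i,a'_i\in\mathbb N$. If no nonempty subsum of the $x_i$ vanishes, then*
$$|x_1+\dots+x_k|\gg \frac{\max|x_i|^{1-\varepsilon}}{|c_1\cdots c_k|}.$$

We use two consequences of transcendence theory [Wal00]. By the Gelfond–Schneider theorem, $\log p/\log q$ is transcendental when it is irrational. By the six exponentials theorem, a real $\delta$ is rational if $2^\delta$, $3^\delta$ and $5^\delta$ are algebraic.

Finally, the large sieve [MV73] states that, if the $\alpha_j$ are $1/M$-separated modulo $1$, then
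$$\sum_j\Big|\sum_{0\le x<M}c_xe(\alpha_jx)\Big|^2\le2M\sum_x|c_x|^2.$$

## 3. Gaps of a set that is context-free in two bases

In this section, $p$ and $q$ are multiplicatively independent, and $X$ is infinite and context-free in both bases. A *gap* is the set of integers lying strictly between two consecutive elements of $X$.

### 3.1. Very long gaps

**Lemma 3.1.** *There is $\varepsilon>0$ such that, for large $N\in X$, the gap following $N$ has length at most $N^{1-\varepsilon}$.*

*Proof.* In this proof, the most significant digit is written first and there is no padding. Pumping in base $q$ gives $h\ge1$ and elements $N_k\in X$ such that $N_k/q^{hk}$ has a positive limit. Hence $\log_pN_k$ is dense modulo every integer $d\ge1$. In base $p$, every word $u$ that starts with a nonzero digit is therefore a prefix of arbitrarily long elements of $X$, with length in any prescribed class modulo $d$.

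Take a grammar for base $p$ in Greibach normal form. The set of lengths derived from each nonterminal is u.p. Let $d$ be a common period and $t$ a common preperiod. The leftmost derivation of an element with prefix $u$ passes through $u\gamma$, where $\gamma$ consists of $O(|u|)$ nonterminals. If the element is long enough, one of them derives at least $t$ digits.

Shorten every yield of length at least $t$ to a length in $[t,t+d)$ in the same class modulo $d$. Then lengthen one of them by any multiple of $d$. It follows that $u$ is a prefix of an element of every length at least $C|u|$. So $X$ meets every subinterval of $[p^{n-1},p^n)$ defined by $\lfloor n/C\rfloor$ leading digits. ∎

### 3.2. Gaps of intermediate length

Let $T$ be large and $n=\lceil\log T\rceil$. Put $G_0=n^{21}$ if $p$ and $q$ are coprime, and $G_0=\lceil\exp((\log n)^{14})\rceil$ otherwise.

**Proposition 3.2.** *Let $G$ be an integer with $G_0\le G\le T^{1-\varepsilon}$. The number of $N\in X\cap[0,T)$ such that $X\cap(N,N+G]=\emptyset$ is $O(T/(Gn^2))$.*

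*Proof.* We call these integers *endpoints*. Put
$$I=n^{20},\qquad \Delta=G/I,\qquad U_1=I,\qquad U_{j+1}=U_j^{C\log n}\quad(1\le j\le12),$$
where $C$ is a large constant. Then $U_{13}=\exp(O((\log n)^{13}))$. For $b\in\{p,q\}$, put
$$g=\lfloor\log_bG\rfloor,\qquad a_j=\lceil\log_b(GU_j)\rceil,\qquad W=[\,g-\lceil\log_bI\rceil,\ g).$$
We write $a_j(b)$ when the base matters.

**Claim 3.2.1.** *For each $j\le12$ there are integers $d_j>0$ and $\delta_j$ such that*
$$d_j\equiv0 \pmod{p^{a_j(p)}},\qquad d_j\equiv\delta_j\pmod{q^{a_j(q)}},\qquad \Delta\le|\delta_j|\le2\Delta,\qquad Id_j\le GU_{j+1}.$$

*Proof of the claim.* Let $P=p^{a_j(p)}$ and $Q=q^{a_j(q)}$. We have $\gcd(P,Q)<\Delta$. This is clear for coprime bases. In general, $P/Q$ is bounded above and below and the prime factorisations of $p$ and $q$ are not proportional. Hence $\gcd(P,Q)\ll(GU_{13})^{1-c}$ for some $c>0$, which suffices since $G\ge G_0$.

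Dirichlet's theorem gives $1\le u\le Q/\Delta$ and $u'$ such that $\delta=uP-u'Q$ satisfies $|\delta|\le\Delta$. Since $u<Q/\gcd(P,Q)$, we have $\delta\ne0$. Also $1\le u,u'\le U_j^3$, so Theorem 2.2 gives $|\delta|\ge\Delta\, U_j^{-O(\log n)}$. Take $d_j=huP$ and $\delta_j=h\delta$, with $h=\lceil\Delta/|\delta|\rceil$. ◁

We now colour the endpoints. For each endpoint and each base, choose a tree of size $\lceil\log_bT\rceil$. Let $\nu_j$ be the highest ancestor of the leaf $g-1$ (possibly that leaf) whose interval is contained in $[0,a_j)$. It is the left child of its parent.

Let $\pi_j$ be the piece whose root is the parent of $\nu_{j+1}$ and whose hole is $\nu_j$. Its right side contains the positions $[a_j,a_{j+1})$ and none below $g$. Its left side occupies an interval $\Lambda_j\subseteq[0,g)$. The twelve intervals $\Lambda_j$ are disjoint, so some $j$ satisfies $|\Lambda_j\cap W|\le|W|/4$ in both bases. The *colour* of the endpoint consists of one such $j$, together with the shape and location of $\pi_j$ in both bases. There are $O(n^8)$ colours.

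**Claim 3.2.2.** *Fix a colour, with index $j$, and an integer $N_0$. There are $O(\sqrt I)$ endpoints of this colour of the form $N=N_0+id_j+v$ with $0\le i<I$ and $0\le v<G$.*

*Proof of the claim.* Each $i$ gives at most one endpoint. We have
$$N\equiv N_0+v \pmod{p^{a_j(p)}},\qquad N\equiv N_0+i\delta_j+v\pmod{q^{a_j(q)}}.\tag{3.1}$$
The right-hand sides range over intervals of length at most $3G$, and $N$ over an interval of length at most $2GU_{j+1}$. Hence, in each base, the digits of $N$ at the positions in $[g,a_j)\cup[a_{j+1},\infty)$ take $O(1)$ values in all. Fix these values.

Take two such endpoints $N_1,N_2$ and exchange their pieces $\pi_j$ in one base. Let $N_1'$ be the resulting integer that contains the piece of $N_1$, and $N_2'$ the other one. Both are in $X$, and $N'_1+N'_2=N_1+N_2$. Moreover, $N'_k$ agrees with $N_k$ at all positions from $g$ on, so $|N'_k-N_k|<G$. Since $N_k$ is an endpoint, $N_k'\le N_k$. Both inequalities must be equalities. Therefore $N_1$ and $N_2$ agree on $[0,g)\setminus\Lambda_j$.

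The digits in $W$ thus take $O(I^{1/4})$ values, and $N\bmod b^g$ lies in $O(I^{1/4})$ intervals of length $\Delta$. By (3.1), the same holds for $v$ and for $i\delta_j+v$. Hence $i\delta_j$ lies in $O(\sqrt I)$ intervals of length $2\Delta$, and $|\delta_j|\ge\Delta$ gives the claim. ◁

Sum this bound over the $O(T)$ integers $N_0\in(-Id_j-G,\,T)$. Each endpoint of the colour is counted $IG$ times. The number of endpoints is therefore $O(n^8T/(G\sqrt I))=O(T/(Gn^2))$. ∎

**Corollary 3.3.** *The gaps of length at least $G_0$ contain $o(T)$ integers below $T$.*

*Proof.* The gaps with length in $[G,2G)$ contribute $O(T/n^2)$ integers. By Lemma 3.1, it suffices to sum over $O(n)$ values $G=2^kG_0\le T^{1-\varepsilon}$. ∎

It follows that $|X\cap[0,T)|\ge(1-o(1))\,T/G_0$, which proves Theorem 1.3.

## 4. Unambiguous sets of density zero or one

This section proves Theorem 1.4 by comparing the asymptotic expansions given by the two grammars. Let $Y$ be $X$ or $\mathbb N\setminus X$, assumed infinite, and let $\varphi(x)=|Y\cap[0,x)|$.

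**Lemma 4.1.** *Let $X$ be $b$-unambiguous. There are $\delta\in[0,1]$, a rational $\beta$ that is not a negative integer, a number field $\mathbb K$, and distinct $\lambda_1=b^\delta,\lambda_2,\dots,\lambda_h\in\mathbb K$ of modulus $b^\delta$ such that, for each integer $k\ge1$,*
$$\varphi(kb^n)=\frac{n^\beta}{\Gamma(\beta+1)}\Big(\sum_ic_i(k)\lambda_i^n+o(b^{\delta n})\Big).$$
*All $c_i(k)$ are in $\mathbb K$, and the $c_i(1)$ are not all zero.*

*Proof.* For $A\in V$ and a word $u$, let $A_u(t)=\sum t^{|v|}$, summed over the words $v$ such that $A$ derives $vu$. For nonempty $u$, unambiguity gives
$$A_u=\sum_{A\to A'A''}A'_\epsilon A''_u+R_{A,u},$$
where $R_{A,u}$ is an integer combination of $1$ and of series indexed by nonempty proper prefixes of $u$. The matrix $M$ of this linear system does not depend on $u$, and it vanishes at $t=0$. By induction, all $A_u$ lie in the $\mathbb Q$-algebra generated by the $A_\epsilon$, by $1/\det(\mathrm{Id}-M)$ and by $1/(1-bt)$. Summing over the representations $u$ of $0,\dots,k-1$ shows that $\Phi_k=\sum_n\varphi(kb^n)t^n$ lies in this algebra too.

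Since $\varphi(b^n)\le\varphi(kb^n)\le\varphi(b^{n+k})$, all $\Phi_k$ have the same radius of convergence $b^{-\delta}$ and the same leading singular exponent $-\beta-1$. Let the $1/\lambda_i$ be the points of modulus $b^{-\delta}$ that are singular for some branch of a generator. They include $b^{-\delta}$ by Pringsheim's theorem. Continue the generators to each of these points along a fixed path in the disc. Their Puiseux coefficients lie in one number field, hence so do those of every $\Phi_k$. The asymptotics follow from Section 2.3. ∎

*Proof of Theorem 1.4.* Apply Lemma 4.1 in both bases, with primed symbols for $q$. The exponents $\delta$ and $\beta$ are the same, since they are determined by
$$0<\limsup_{x\to\infty}\frac{\varphi(x)}{x^\delta(\log x)^\beta}<\infty.\tag{4.1}$$

Choose $n_j\to\infty$ such that $(\lambda_i/p^\delta)^{n_j}\to1$ for all $i$. Write $p^{n_j}=\mu_jq^{n'_j}$ with $1\le\mu_j<q$. After passing to a subsequence, $\mu_j\to\mu$ and $(\lambda'_i/q^\delta)^{n'_j}\to\chi_i$, with $\chi_1=1$. By Helly's theorem, we may also assume that
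$$g_j(x)=\frac{\varphi(xp^{n_j})}{p^{\delta n_j}(n_j\log p)^\beta}$$
converges to a right-continuous nondecreasing function $g$ on $(0,\infty)$, at its points of continuity. For $k\ge1$ and $l\in\mathbb Z$,
$$\lim_j g_j(kp^l)=\frac{\sum_ic_i(k)\lambda_i^l}{\Gamma(\beta+1)(\log p)^\beta},\qquad \lim_j g_j\Big(\frac{kq^l}{\mu_j}\Big)=\frac{\sum_ic'_i(k)\chi_i\lambda_i'^{\,l}}{\mu^\delta\,\Gamma(\beta+1)(\log q)^\beta}.\tag{4.2}$$

Let $\sigma_bg(x)=g(bx)$. Taking limits from the right along the two dense sets of points in (4.2) shows that $\prod_i(\sigma_p-\lambda_i)$ and $\prod_i(\sigma_q-\lambda'_i)$ annihilate $g$. So $g$ is a finite sum of measurable joint eigenfunctions of $\sigma_p$ and $\sigma_q$.

The eigenfunctions of an irrational rotation are multiples of characters. Each summand is thus, almost everywhere, a multiple of some $x^s$ with $\operatorname{Re}s=\delta$. Since $g$ is monotone, $g(x)=\sum_s\gamma_sx^s$ everywhere. The limits in (4.2) are then $g(kp^l)$ and $g(kq^l/\mu)$. The function $g(x)/x^\delta$ is a nonnegative and nonzero trigonometric polynomial in $\log x$, so its mean $\gamma_\delta$ is positive.

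Let $E_p$ and $E_q$ be the Lagrange projectors onto the eigenvalues $p^\delta$ and $q^\delta$. They are polynomials in $\sigma_p$ and in $\sigma_q$ with algebraic coefficients, and $E_pE_q\,g(x)=\gamma_\delta x^\delta$.

Evaluate this identity at $x=k$ with the first formula of (4.2). The numbers $\gamma_\delta\,\Gamma(\beta+1)(\log p)^\beta k^\delta$ all lie in one number field, hence so do all $k^\delta$. Thus $\delta$ is rational. Taking for $k$ a prime that is unramified in this field shows that $\delta$ is an integer.

Now evaluate the identity at $x=1/\mu$ with the second formula. The projector $E_q$ removes every $\chi_i$ except $\chi_1=1$, so $\gamma_\delta\,\Gamma(\beta+1)(\log q)^\beta$ is algebraic. Hence $(\log p/\log q)^\beta$ is algebraic, and $\beta=0$.

Since $Y$ is infinite, (4.1) forces $\delta=1$. So $Y$ has positive upper density. ∎

## 5. Structure of typical derivation trees

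We fix here one base $b$ and one unambiguous grammar. The aim is to show that the digits of a typical word can be modified at most of any prescribed list of places (Proposition 5.6).

The *weight* of a tree or piece of size $j$ is $b^{-j}$. By unambiguity, the trees of a given size have total weight at most $1$, and a piece is determined by its type and its sides. Each statement about left sides has a mirror image about right sides.

### 5.1. Two weight estimates

**Lemma 5.1.** *Let $\mathcal B$ be a set of pieces with nonempty left sides, of total weight $\omega$, and let $i_1<\dots<i_k$ be positions. The trees of size $n$ that contain disjoint pieces of $\mathcal B$ starting at $i_1,\dots,i_k$ have total weight at most $Cn(C\omega)^k$.*

*Proof.* For each type that has one, fix a piece with nonempty left side. Replace each of the $k$ pieces by the fixed piece of its type. The new tree has size at most $Cn$.

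The new tree and the list of removed pieces determine the old tree. Indeed, the first fixed piece still starts at $i_1$, and its root is at a known height above that leaf. Once the first piece is restored, the second fixed piece starts at $i_2$, and so on.

The old weight is at most $C^k$ times the product of the weights of the new tree and of the removed pieces. Summing gives the bound. ∎

**Lemma 5.2.** *There is $\kappa\in(0,1/2]$ such that the loops of size greater than $m$ whose left side has length in $[1,s]$ have total weight $O(s^2m^{-\kappa})$.*

*Proof.* Fix a label. Its loops factor uniquely into *prime* loops, which are the nontrivial loops that are not products of two nontrivial loops. Let $\Pi(t)$ count the prime loops by size. There are at most $(j+1)b^j$ loops of size $j$, so $\sum_k\Pi(t)^k$ converges for $0<t<1/b$. Hence $\Pi(1/b)\le1$.

Since $\Pi$ is algebraic, $\Pi(1/b)-\Pi(t)\ll(1/b-t)^{2\kappa}$ for some $\kappa\in(0,1/2]$. Taking $t=(1-1/j)/b$ shows that the prime loops of size at least $j$ have weight $O(j^{-2\kappa})$. Define the *moment* of a family of loops as the sum of $\text{weight}\times\text{size}^\kappa$. The prime loops have finite moment.

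Let $\omega_0$ and $\omega_1$ be the weights of the prime loops with empty and nonempty left side. We may assume $\omega_1>0$, so that $\omega_0<1$. The loops with empty left side then have weight $1/(1-\omega_0)$ and finite moment. Call *block* a prime loop with nonempty left side followed by a loop with empty left side. The blocks have weight $\omega_1/(1-\omega_0)\le1$ and finite moment.

A loop whose left side has length at most $s$ is a loop with empty left side followed by at most $s$ blocks. Since $x^\kappa$ is subadditive, these loops have moment $O(s^2)$. Markov's inequality concludes. ∎

### 5.2. Bridges

Fix a *scale* $m\geq2$. The *level* of a node of size $j$ is $\lceil j/m\rceil$. An internal node is *critical* if both its children have a smaller level than its own. Removing the productions at the critical nodes cuts the tree into pieces, called *bridges*.

A bridge is either a complete subtree of level $1$, or a path of constant level with its side subtrees, ending at a critical hole. It has size at most $m$, and its hole, if any, has size greater than $m$. The *skeleton* is the list of critical productions, with the intervals of their nodes and children.

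Replacing a bridge by any piece of the same shape preserves the skeleton. The words with a given skeleton therefore form a Cartesian product, with one factor for each bridge.

**Definition 5.3.** An interval $J$ is *$r$-crowded* at scale $m$ if the tree has a descending chain of $r+1$ nodes with the same label, whose sizes decrease by more than $m$ at each step, and whose first positions (or whose last positions) are distinct and in $J$.

In the case of first positions, the chain delimits $r$ disjoint loops of size greater than $m$. Their left sides are nonempty and lie in $J$.

**Lemma 5.4.** *If $|J|\le m$ and $J$ is not $r$-crowded, then $J$ meets at most $R(r)=8r|V|+2$ sides of bridges.*

*Proof.* The maximal subtrees of size at most $m$ partition the positions, and each lies in one side of one bridge. At most two of them meet $J$ without being contained in it.

Consider those contained in $J$ that are left children. Their parents start at distinct positions of $J$ and extend beyond $J$, so they form a chain. If these parents had more than $2r|V|$ levels, then $r+1$ of them would have the same label and distinct levels of the same parity, and $J$ would be crowded. Each level accounts for at most two sides: the left side of the bridge of that level, and a child of its critical node. Right children are symmetric. ∎

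Lemmas 5.1 and 5.2, summed over the starting positions of the $r$ loops, give the next statement.

**Corollary 5.5.** *Fix $r$, and let $w\ll n^{\kappa/8}$ and $m\gg\sqrt n$. The trees of size $n$ in which $[0,w)$ is $r$-crowded at scale $m$ have total weight $O(n(w^3m^{-\kappa})^r)=O(n^{1-\kappa r/8})$.*

### 5.3. Flexible positions

Let $\ell$ be large, let $R=R(2)$, and take the scale $m=\lfloor b^{\ell/5R}\rfloor\ge\ell$. The *window* of a position $i$ is $[i,i+\ell)$. The position is *flexible* in a tree if some bridge can be replaced by a different piece of the same shape without changing any digit outside the window. Otherwise it is *stiff*. A set of positions is *spaced* if their mutual distances are at least $b^\ell$.

**Proposition 5.6.** *There are $c\in(0,1]$ and $\ell_0$, with $b^{c\ell_0}\ge16$, such that the following holds for all $\ell\ge\ell_0$. Given $k$ spaced positions with windows in $[0,n)$, the trees of size $n$ in which they are all stiff have total weight $O(n\,b^{-c\ell k})$, uniformly in $\ell$ and $k$.*

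*Proof.* Call a piece *rigid* if it has $\lceil\ell/R\rceil$ consecutive positions such that no other piece of the same shape agrees with it outside them. For a given shape and given positions, the rigid pieces have weight at most $b^{-\ell/R}$. So the rigid pieces of size at most $m$ have weight $O(m^3b^{-\ell/R})=O(m^{-2})$.

By Lemma 5.4, the window of a stiff position is $2$-crowded or meets a side of a rigid bridge. Distinguishing left from right gives four cases, and one of them holds for at least $k/4$ windows. By symmetry, we treat the two left cases.

Suppose that these windows meet left sides of rigid bridges. The bridges are distinct because the positions are spaced. Each has at most $2m$ possible starting positions.

Suppose instead that each of these windows contains the left sides of two consecutive loops of size greater than $m$. Scan the windows from right to left. In each, select one of the two loops if it is disjoint from all loops selected so far, and skip the window if neither is.

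When a window is skipped, each of its two loops has, in a right side subtree, the root of a selected loop. The lowest common ancestor of these two roots starts in the skipped window. Now $j$ nodes have at most $j-1$ lowest common ancestors other than themselves. So at least half of the windows have a selected loop, and each such loop has at most $\ell$ possible starting positions.

In both cases, we obtain at least $k/8$ disjoint pieces. There are at most $2^k$ choices for their windows. By Lemmas 5.1 and 5.2, the total weight is
$$\ll n\,2^k\big(C/m+C\ell^3m^{-\kappa}\big)^{k/8}.$$
Since $m$ is exponential in $\ell$, this has the required form for large $\ell$. ∎

## 6. Finding the period

The goal of this section is the following statement.

**Proposition 6.1.** *Let $X$ be unambiguous in two coprime bases $p$ and $q$. There is $H\ge1$ such that the proportion of the integers $N<p^n$ with $N\in X$ and $N+H\notin X$ is negligible.*

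We use Fourier analysis on the low digits. Each grammar restricts the frequencies at which $X$ has a large coefficient, and the two restrictions are compatible only near the multiples of $1/H$.

### 6.1. Fourier coefficients in one base

We keep the setting of Section 5, with trees of size $n$. A *frame* is a set $F$ of binary productions, each given with the intervals of its node and children. Let $X_F$ be the set of the elements $N<b^n$ of $X$ whose tree contains $F$. Given $w\le n$, write $N=x+b^wy$ with $0\le x<b^w$, and call $y$ the *row* of $N$. Put
$$\widehat f_{F,y}(\alpha)=b^{-w}\sum_{0\le x<b^w}1_{X_F}(x+b^wy)\,e(\alpha x).$$
A position $i$ is *$(\ell,\eta)$-active* for $\alpha$ if $\|Db^i\alpha\|\ge\eta$ for all integers $1\le D<b^\ell$.

**Lemma 6.2.** *Let $\ell\ge\ell_0$. Let $I$ be a spaced set of $(\ell,\eta)$-active positions for $\alpha$, with windows in $[0,w)$. Let $k(N)$ be the number of positions of $I$ that are flexible in the tree of $N$. Then*
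$$|\widehat f_{F,y}(\alpha)|\le b^{-w}\sum_{N\in X_F\text{ in row }y}(1-\eta^2b^{-\ell})^{k(N)/2-|F|}.$$

*Proof.* Fix the skeleton. The sum over the words of row $y$ with this skeleton factors over the bridges. The frame constrains at most $|F|$ bridges, for which we use the trivial bound.

Consider another bridge. Each of its sides meets at most one window, and no window meets both sides. Take one side that meets a window $[i,i+\ell)$, and group the possible pieces by their digits outside this window. A group has at most $b^\ell$ elements. If it has two, their values differ by $Db^i$ with $1\le D<b^\ell$. Their two terms then have a sum of modulus at most $2\cos\pi\eta\le2-8\eta^2$. So the trivial bound for that group improves by a factor $1-8\eta^2b^{-\ell}$.

Average the bounds obtained from the two sides. The factor of the bridge is at most the number of its pieces, where those that make some position flexible are counted with weight $1-\eta^2b^{-\ell}$. In the tree of $N$, at least $k(N)/2$ bridges make some position flexible. Multiplying the factors and summing over skeletons gives the result. ∎

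Let $\rho=c/200$, with $c$ as in Proposition 5.6. We say that $\alpha$ is *$Y$-quiet* if at most $Y^{1-\rho}$ positions below $Y$ are $(\ell,b^{-10\ell})$-active, where $\ell=\lfloor(\log_bY)/100\rfloor$.

**Lemma 6.3.** *The following hold uniformly over frames of bounded cardinality.*

*(i) Fix $\eta>0$. Suppose that $k$ positions below $w/2$ are $(\ell_0,\eta)$-active for every $\alpha$ in a set $\Omega$, with $k/\log n\to\infty$. Then the average over $y$ of $\sup_{\alpha\in\Omega}|\widehat f_{F,y}(\alpha)|$ is negligible.*

*(ii) Fix $K,\sigma>0$ and let $n^\sigma\le Y\le w/2$. Outside a negligible proportion of rows, every $\alpha$ with $|\widehat f_{F,y}(\alpha)|\ge n^{-K}$ is $Y$-quiet.*

*Proof.* (i) Extract $k'\gg k$ spaced positions. By Proposition 5.6, the trees in which half of them are stiff have weight $O(n2^{k'}b^{-c\ell_0k'/2})=O(n2^{-k'})$. In Lemma 6.2, the other trees contribute a quantity exponentially small in $k'$.

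(ii) Split the positions below $Y$ into classes modulo $b^\ell$, and put $k=\lceil12Yb^{-\ell-c\ell}\rceil\ge Y^{0.98}$. The trees in which some class has $k$ stiff positions have weight
$$\ll b^\ell\binom{\lceil Yb^{-\ell}\rceil}{k}\,n\,b^{-c\ell k}\ll b^\ell n2^{-k},$$
which is negligible. Outside a negligible proportion of rows, these trees account for a negligible proportion of the row.

If $\alpha$ is not $Y$-quiet, some class has more than $Y^{1-\rho}b^{-\ell}$ active positions. Since $k\ll Y^{1-2\rho}b^{-\ell}$, at least $Y^{0.9}$ of them are flexible in every remaining tree. Apply Lemma 6.2, where now $\eta^2b^{-\ell}\ge Y^{-0.21}$. ∎

### 6.2. Frequencies common to both bases

From now on, $X$ is unambiguous in the coprime bases $p$ and $q$, and $n$ is large. Choose $\kappa$ and $\ell_0$ valid for both grammars, and put
$$H=\big(\max(p,q)^{\ell_0}\big)!\,.$$
In base $p$, trees have size $n$ and $w=\lfloor n^{\kappa/8}\rfloor$. In base $q$, the corresponding parameters are the least $n'$ with $q^{n'}\ge2p^n$ and the least $w'$ with $q^{w'}\ge p^w$. Primed frames and rows refer to base $q$.

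With $\rho$ the constant of base $q$, define
$$s_j=\big\lfloor w^{(\rho/2)^{5-j}}\big\rfloor\quad(1\le j\le5),\qquad Y_j=\big\lfloor\tfrac12s_{j+1}\log_qp\big\rfloor\quad(1\le j\le4).$$
A real number is *quiet* if it is $Y_j$-quiet in base $q$ for all four $j$. The next lemma says that a quiet number is almost determined by one stretch of its digits in base $p$.

**Lemma 6.4.** *Let $\alpha,\alpha'$ be quiet and $j\le4$. If $\|p^{s_j}(\alpha-\alpha')\|\le2p^{s_j-s_{j+1}}$, then $\alpha-\alpha'$ is within $2p^{-s_{j+1}}$ of a fraction with denominator at most $n$.*

*Proof.* Put $\gamma=\alpha-\alpha'$ and choose $u\in\mathbb Z$ with $|\gamma-u/p^{s_j}|\le2p^{-s_{j+1}}$. Let $\ell$ be the value attached to $Y_j$. Below $Y_j$ there is a run of $L\gg Y_j^\rho\gg s_j^2$ consecutive positions that are active for neither $\alpha$ nor $\alpha'$.

For each $i$ in the run, $q^i\gamma$ is within $2q^{-9\ell}$ of a fraction $r_i$ with denominator less than $q^{2\ell}$. Then $|qr_i-r_{i+1}|<q^{-4\ell}$, so $r_{i+1}=qr_i$. At the first position $i$ of the run, this gives $|q^i\gamma-r_i|\le q^{1-L}$. Hence
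$$|uq^i/p^{s_j}-r_i|\le q^{1-L}+2p^{-s_{j+1}/2}<p^{-s_j}q^{-2\ell},$$
and the two fractions are equal. By coprimality, the reduced denominator of $u/p^{s_j}$ is less than $q^{2\ell}\le n$. ∎

**Lemma 6.5.** *For every $k$ there is $t_0$ with the following property. If $t\ge t_0$ and $\|\gamma\|\ge2^{-t}$, then more than $k$ pairs $(b,i)$ with $b\in\{p,q\}$ satisfy $2^t\le b^i<2^{5t}$ and $\|b^i\gamma\|\ge1/(2b)$.*

*Proof.* We may assume $|\gamma|\le1/2$. Suppose that there are at most $k$ such pairs. For each base, let $i_0$ and $i_1$ be least with $b^{i_0}\ge2^t$ and $b^{i_1}\ge2^{5t}$. Let $A_i$ be an integer nearest to $b^i\gamma$, and $d_i=A_{i+1}-bA_i$. Then $|d_i|<b$, and $d_i=0$ whenever $\|b^i\gamma\|<1/(2b)$. Moreover,
$$\gamma=A_{i_0}b^{-i_0}+\sum_{i_0\le i<i_1}d_ib^{-i-1}+O(2^{-5t}),\qquad 1\le|A_{i_0}|\ll2^t.$$

Discard the zero terms. A nonempty subsum of the remaining terms is nonzero, as the denominator of its last term shows. It has modulus less than $1$, so it is not an integer. By coprimality, it cannot equal a subsum from the other base.

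Subtracting the two expansions gives a sum of at most $k+2$ terms, of modulus $O(2^{-5t})$, with no vanishing subsum. Its terms have a common denominator $O(2^{10t})$, and the largest has modulus $\gg2^{-t}$. The product of their integer coefficients is $O(2^{2t})$. Theorem 2.3 with $\varepsilon=1/10$ shows that the sum has modulus $\gg2^{-4t}$. This is impossible for large $t$. ∎

Lemma 6.3(i) concerns frequencies chosen independently of the row. The main point of the next proof is that all relevant frequencies can be listed in advance.

**Proposition 6.6.** *Fix $K$, and let $F,F'$ be frames of bounded cardinality. There is in each base a set of exceptional rows, of proportion at most $n^{-K}$, such that for all non-exceptional $y,y'$ and all $\alpha$,*
$$\min\big(|\widehat f_{F,y}(\alpha)|,\ |\widehat f_{F',y'}(\alpha)|,\ \|H\alpha\|\big)\le n^{-K}.$$

*Proof.* By Lemma 6.3(ii) in base $q$, we need only consider quiet $\alpha$. Divide $\mathbb R/\mathbb Z$ into *cells* of length $p^{-s_1}$.

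**Claim 6.6.1.** *There is a family $\mathcal C$ of $n^{O(1)}$ cells such that, outside a proportion $O(n^{-K-1})$ of rows $y$, every quiet $\alpha$ with $|\widehat f_{F,y}(\alpha)|\ge n^{-K}$ lies in a cell of $\mathcal C$.*

*Proof of the claim.* Let $S_j=[s_j,s_{j+1})$, an interval of positions in base $p$. Partition $X_F$ according to the production $\pi$, with its intervals, at the lowest node that covers $S_2\cup S_3$. There are $O(n^3)$ choices of $\pi$, and the parts are the sets $X_{F\cup\{\pi\}}$. If $|\widehat f_{F,y}(\alpha)|\ge n^{-K}$, then $|\widehat f_{F\cup\{\pi\},y}(\alpha)|\ge n^{-K-4}$ for some $\pi$.

Fix $\pi$. Either its left child covers $S_2$ and avoids $S_4$, or its right child covers $S_3$ and avoids $S_1$. The subtree at that child may be chosen independently of the rest of the tree. So $\widehat f_{F\cup\{\pi\},y}$ is a product of two factors of modulus at most $1$, obtained by averaging over the digits of $x$ inside and outside the child. The two factors depend on disjoint sets of digits of $y$. Each includes an average over all the digits of some $S_j$.

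Apply the large sieve to that average, with the other digits fixed, and then average over the other digits. For the $\alpha$ at which the factor has modulus at least $n^{-K-4}$, the points $p^{s_j}\alpha$ lie in at most $2n^{2K+8}$ arcs of radius $p^{s_j-s_{j+1}}$. By Lemma 6.4, the quiet $\alpha$ belonging to one arc meet $O(n^2)$ cells.

We thus have two lists $\mathcal L_1(y)$ and $\mathcal L_2(y)$, each of at most $n^C$ cells, and the cell of every relevant $\alpha$ is in both. For a uniformly random row, the lists are independent. Put in $\mathcal C$ the cells that belong to $\mathcal L_1$ with probability at least $n^{-C-K-4}$. There are at most $n^{2C+K+4}$ of them. By independence, some other cell is in both lists with probability at most $n^{-K-4}$. Summing over $\pi$ gives the claim. ◁

Take a cell of $\mathcal C$ that contains some $\alpha_0$ with $\|H\alpha_0\|>n^{-K}$. Apply Lemma 6.5 to $H\alpha_0$, with each $t=5^j\sqrt{s_1}$ such that $j\ge0$ and $5t\le s_1/2$. There are $\gg\log n$ such values of $t$. In one of the two bases, we obtain $k$ positions $i$ such that
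$$b^i\le2^{s_1/2}\quad\text{and}\quad\|Hb^i\alpha_0\|\ge1/(2b),$$
where $k/\log n\to\infty$ uniformly.

For every $\alpha$ in the cell, $\|Hb^i\alpha\|\ge1/(3b)$. Every $1\le D<b^{\ell_0}$ divides $H$, so these positions are $(\ell_0,1/(3bH))$-active throughout the cell. By Lemma 6.3(i) and Markov's inequality, the coefficient in that base is below $n^{-K}$ on the whole cell, outside a negligible proportion of rows. A union bound over $\mathcal C$ concludes. ∎

### 6.3. Comparing the two grammars

Take the scale $m=\lfloor\sqrt n\rfloor$ in both bases, and fix an integer $R$. Consider a tree in base $p$ in which at most $R$ bridges meet $[0,w)$. Its *cover* is the frame formed by the critical productions immediately above and below these bridges.

Every tree that contains a cover $F$ has bridges of the same shapes at the same places, hence has cover $F$. So the sets $X_F$ attached to distinct covers are disjoint. There are $n^{O(R)}$ covers. The same definitions apply in base $q$, with $w'$ in place of $w$.

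**Lemma 6.7.** *Uniformly over covers $F$ and $F'$, the ratio $S/p^n$ is negligible, where*
$$S=\sum_N1_{X_F}(N)\big(1_{X_{F'}}(N)-1_{X_{F'}}(N+H)\big).$$

*Proof.* Fix $K$, and put $P=p^w$ and $Q=q^{w'}$. Let $Z$ be the set of positions beyond $[0,w)$ that belong to the bridges meeting $[0,w)$. It is a union of at most $2R$ intervals of length at most $m$. Let $z=z(y)$ be the list of digits at these positions. Since bridges can be replaced freely,
$$1_{X_F}(x+Py)=\psi(y)\,A_z(x),$$
where $\psi$ and $A_z$ take values in $\{0,1\}$ and $\psi$ does not depend on the digits in $Z$. Likewise $1_{X_{F'}}(x'+Qy')=\psi'(y')B_{z'}(x')$, with a set of positions $Z'$. Extend $A_z$ and $B_{z'}$ by zero.

If $\psi$ or $\psi'$ has mean less than $n^{-K}$, then $S\ll p^nn^{-K}$. Otherwise, apply Proposition 6.6 with $2K$. Call $z$ *bad* if every row with $\psi(y)=1$ and $z(y)=z$ is exceptional. The proportion of bad $z$ is at most $n^{-K}$, and the same holds for $z'$.

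Define
$$c_{z,z'}(\theta)=\sum_xA_z(x)\big(B_{z'}(x+\theta)-B_{z'}(x+\theta+H)\big).$$
Then
$$S=\sum_{y,y'}\psi(y)\psi'(y')\,c_{z,z'}(Py-Qy').\tag{6.1}$$
Only the $O(p^n/P)$ pairs with $|Py-Qy'|\le2Q$ contribute. With normalised Fourier transforms, Parseval's identity gives
$$E(z,z'):=\sum_\theta|c_{z,z'}(\theta)|^2=P^2Q^2\int_0^1|\widehat A_z(\alpha)|^2|\widehat B_{z'}(\alpha)|^2|1-e(H\alpha)|^2\,d\alpha .$$
Both $\int|\widehat A_z|^2$ and $\int|\widehat B_{z'}|^2$ are at most $1/P$. Hence $E\ll P^3$ always, and $E\ll P^3n^{-K}$ if neither $z$ nor $z'$ is bad.

It remains to show that the shift $Py-Qy'$ is well spread when $z$ and $z'$ are given. Among the numbers $\tau=10^jm\log_2(pq)$ with $0\le j\le4R$, there is one such that $[2^\tau,2^{4\tau}]$ contains no $p^i$ with $i\in Z$ and no $q^i$ with $i\in Z'$. Indeed, each of the at most $4R$ intervals excludes at most one $j$. Let $P_1,Q_1$ be the least powers of $p,q$ that are at least $2^\tau$, and $P_2,Q_2$ the least that are at least $2^{3\tau}$.

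Classify the contributing pairs $(y,y')$ by the quadruple
$$\big(Py\bmod P_1,\ \ Qy'\bmod Q_1,\ \ \lfloor Py/P_2\rfloor,\ \ \lfloor Qy'/Q_2\rfloor\big).$$
It determines $z$ and $z'$. Each of its last two entries leaves $O(1)$ choices for the other. Put $M=p^nP_1Q_1/(P^2P_2)$. There are thus $O(M)$ quadruples, and $O(Mn^{-K})$ of them have $z$ or $z'$ bad.

A quadruple and a value $\theta=Py-Qy'$ determine $Py$ modulo $P_1Q_1$, by coprimality. They therefore come from $O(P_2/(P_1Q_1))$ pairs. Consequently
$$\sum_{y,y'}|c_{z,z'}(Py-Qy')|^2\ll\frac{P_2}{P_1Q_1}\,M\,P^3n^{-K}=p^nP\,n^{-K}.$$
The Cauchy–Schwarz inequality in (6.1) gives $S^2\ll p^{2n}n^{-K}$. ∎

*Proof of Proposition 6.1.* The number to be bounded is
$$\sum_{N<p^n}1_X(N)\big(1_X(N)-1_X(N+H)\big).$$
Fix $K$. By Lemma 5.4 and Corollary 5.5, we may choose $R$ so that, in each base, all but $O(p^nn^{-K})$ trees have a cover. Replace the first indicator by $\sum_F1_{X_F}$ and the other two by $\sum_{F'}1_{X_{F'}}$. The error is $O(p^nn^{-K})$. What remains is a sum of $n^{O(R)}$ terms, each bounded by Lemma 6.7. ∎

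### 6.4. Proof of Theorem 1.1

Let $H$ be given by Proposition 6.1. For $0\le r<H$, put $X_r=\{k:Hk+r\in X\}$. By Property 2.1, this set is unambiguous in both bases. Suppose that it is infinite.

By Proposition 6.1, the number of nonempty gaps of $X_r$ that start below $T$ is $O(T/(\log T)^{22})$. Those of length less than $\lceil\log T\rceil^{21}$ therefore contain $o(T)$ integers. By Corollary 3.3, the longer gaps also contain $o(T)$ integers below $T$. So $X_r$ has density $1$, and it is cofinite by Theorem 1.4.

Each $X_r$ is thus finite or cofinite, and $X$ is ultimately periodic with period $H$. ∎

## 7. Conclusion and future work

We recall the main result, which combines Corollary 3.3, Theorem 1.4 and Proposition 6.1.

**Theorem 1.1.** *Let $p,q\ge 2$ be coprime. A subset of $\mathbb N$ that is both $p$-unambiguous and $q$-unambiguous is ultimately periodic.*

The first open case is that of independent bases with a common factor. Theorems 1.3 and 1.4 apply to it, but Section 6 uses coprimality in Lemmas 6.4, 6.5 and 6.7. For the bases $2$ and $6$, our argument would in particular need the number of nonzero digits of $2^{-a}$ in base $6$ to grow faster than $\log a$.

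The second is that of ambiguous grammars. In view of Theorem 1.3, a natural intermediate goal is to show that a set that is context-free in two independent bases differs from a u.p. set by a set of density zero.

Finally, one may ask for a version of Theorem 1.1 in $\mathbb N^d$, and whether Honkala's problem is decidable when the input is an unambiguous grammar.

## References

[AB17] B. Adamczewski and J. P. Bell. A problem about Mahler functions. *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 17, 2017.

[ACL20] B. Adamczewski, J. Cassaigne and M. Le Gonidec. On the computational complexity of algebraic numbers: the Hartmanis–Stearns problem revisited. *Trans. Amer. Math. Soc.* 373, 2020.

[Bel07] J. P. Bell. A generalization of Cobham's theorem for regular sequences. *Sém. Lothar. Combin.* 54A, 2005/07.

[BFY26] Á. Bustos-Gajardo, R. Fokkink and R. Yassawi. Cobham's theorem for the Gaussian integers. *Adv. Math.* 503, 2026.

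[Bug12] Y. Bugeaud. On the expansions of a real number to several integer bases. *Rev. Mat. Iberoam.* 28, 2012.

[BW93] A. Baker and G. Wüstholz. Logarithmic forms and group varieties. *J. Reine Angew. Math.* 442, 1993.

[Cob69] A. Cobham. On the base-dependence of sets of numbers recognizable by finite automata. *Math. Systems Theory* 3, 1969.

[CS63] N. Chomsky and M.-P. Schützenberger. The algebraic theory of context-free languages. In *Computer Programming and Formal Systems*, North-Holland, 1963.

[Dur11] F. Durand. Cobham's theorem for substitutions. *J. Eur. Math. Soc.* 13, 2011.

[Eve84] J.-H. Evertse. On sums of $S$-units and linear recurrences. *Compositio Math.* 53, 1984.

[Fla87] P. Flajolet. Analytic models and ambiguity of context-free languages. *Theoret. Comput. Sci.* 49, 1987.

[FS09] P. Flajolet and R. Sedgewick. *Analytic Combinatorics*. Cambridge University Press, 2009.

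[GMT88] H. Gazit, G. L. Miller and S.-H. Teng. Optimal tree contraction in the EREW model. In *Concurrent Computations*, Plenum, 1988.

[Hon86] J. Honkala. A decision method for the recognizability of sets defined by number systems. *RAIRO Inform. Théor. Appl.* 20, 1986.

[Kat01] I. Katsányi. Sets of integers in different number systems and the Chomsky hierarchy. *Acta Cybernet.* 15, 2001.

[Kes63] H. Kesten. On the number of self-avoiding walks. *J. Math. Phys.* 4, 1963.

[Kre21] T. J. P. Krebs. A more reasonable proof of Cobham's theorem. *Internat. J. Found. Comput. Sci.* 32, 2021.

[Mar19] V. Marsault. An efficient algorithm to decide periodicity of $b$-recognisable sets using LSDF convention. *Log. Methods Comput. Sci.* 15(3), 2019.

[Mos08] Y. Moshe. On some questions regarding $k$-regular and $k$-context-free sequences. *Theoret. Comput. Sci.* 400, 2008.

[MV73] H. L. Montgomery and R. C. Vaughan. The large sieve. *Mathematika* 20, 1973.

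[Sem77] A. L. Semenov. Presburgerness of predicates regular in two number systems. *Siberian Math. J.* 18, 1977.

[SS73] H. G. Senge and E. G. Straus. PV-numbers and sets of multiplicity. *Period. Math. Hungar.* 3, 1973.

[Ste80] C. L. Stewart. On the representation of an integer in two different bases. *J. Reine Angew. Math.* 319, 1980.

[Wal00] M. Waldschmidt. *Diophantine Approximation on Linear Algebraic Groups*. Springer, 2000.
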